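\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\subjclass[2020]{14M10, 13C40}

\begin{document}

\title{Cramer's rule and Hartshorne's Conjecture in fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hartshorne's Conjecture predicts that a smooth subvariety of $\bP^n$ whose codimension is less than $n/3$ must be a complete intersection~\cite{Har}. This is known when the dimension is large compared to the degree, even if some singularities are allowed. We prove that case using linear algebra and one dimension count. The codimension of the singular locus of $X$ is measured inside $X$, and is taken to be $\dim X+1$ when the locus is empty.

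\begin{theorem}\label{thm:main}
Let $\bk$ be any field, and let $X\subseteq\bP^n_\bk$ be an equidimensional closed subscheme with codimension $c$ and degree $e$. Suppose that its singular locus has codimension at least $ce+2$. Then $X$ is a complete intersection.
\end{theorem}

With an unspecified function $N(c,e)$ in place of $ce+2$, this is the main theorem of Erman, Sam and Snowden~\cite[Theorem~1.1]{ESS}. They point out that it can also be obtained from a criterion of Huneke involving analytic spread~\cite[Theorem~1.1]{Hun}. The case of smooth complex varieties goes back to Hartshorne~\cite[Theorem~3.3]{Har} and to Barth and Van de Ven~\cite{Bar}. Better bounds were found by Ran~\cite{Ran} in codimension two, and by Bertram, Ein and Lazarsfeld~\cite[Corollary~3]{BEL} and Park~\cite{Par} in general. Recently Fedorov~\cite{Fed} showed, in every characteristic, that $\dim X\geq e+1$ suffices for smooth varieties other than $\operatorname{Gr}(2,5)$. For smooth $X$, then, our bound is not the best one known.

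Our contribution is the proof. The argument of~\cite{ESS} rests on two substantial theorems: that graded ultraproducts of polynomial rings are polynomial rings~\cite{ESS2}, and that the number and degrees of the equations of $X$ are bounded in terms of $c$ and $e$~\cite{CCMPV}. The sharper results in the smooth case use tools such as vanishing theorems, Barth's theorem and Mori theory. We need none of these. Instead, we project the affine cone over $X$ finitely onto an affine space $\bA^m$, so that the generic fiber is a set of $e$ points in $\bA^c$. Such a set depends on only $ce$ parameters. It follows, by Cramer's rule, that the fiber over the origin occurs again over a point above which the cone is smooth. Comparing the two fibers shows that the cone needs only $c$ equations at its vertex.

Several ingredients come from earlier work. Studying $X$ through a finite linear projection is classical; see for instance~\cite{Par}. The determinants we use are the Pl\"ucker coordinates on the Hilbert scheme of points, in the form familiar from Haiman~\cite{Hai} and Ekedahl and Skjelnes~\cite{ES}, although no fact about Hilbert schemes is required. The arguments closest in spirit to ours are the proofs of Babylonian tower theorems by Coand\u{a} and Trautmann~\cite{CT} and by Coand\u{a}~\cite{Coa}. They too count equations in order to find a special direction in which a linear section extends in a simple way. Their equations are cohomological obstructions on infinitesimal neighborhoods.

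\begin{remark}
An integral variety of degree $e$ over an algebraically closed field has codimension at most $e-1$ in its linear span. For such varieties, one may therefore replace $ce+2$ by $e(e-1)+2$.
\end{remark}

\section{Setup and Background}\label{sec:setup}

We follow the conventions of~\cite{ESS}. A homogeneous ideal is \textbf{equidimensional of codimension $c$} when each of its associated primes has codimension $c$, and it is a \textbf{complete intersection} when it is generated by a regular sequence. These terms apply to $X$ through its homogeneous ideal. A point is \textbf{singular} if it is not smooth over $\bk$ (see Remark~\ref{rmk:lci} for the variant with regular points).

We will use two textbook facts about schemes of finite type over an algebraically closed field \cite[Theorems~15.1 and~23.1]{Mat}.
\begin{itemize}
\item[(F1)] If $W'\to W$ is a morphism of irreducible varieties, then every nonempty fiber over a closed point has codimension at most $\dim W$ in $W'$.
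\item[(F2)] If $Y$ has pure dimension $m$, then a finite morphism $Y\to\bA^m$ is flat at each Cohen--Macaulay point of $Y$, and in particular at each smooth point.
\end{itemize}

In the rest of this section, $\bk$ is algebraically closed and $S$ is a standard graded polynomial ring over $\bk$ in $m+c$ variables, with $m\geq 1$. We fix a homogeneous ideal $I\subset S$ that is equidimensional of codimension $c$ and has degree $e$. We set $R=S/I$ and $Y=\Spec R$, and assume that the smooth points of $Y$ are dense. We begin with a standard form of Noether normalization.

\begin{lemma}\label{lem:projection}
There are linear coordinates $t_1,\dots,t_m,y_1,\dots,y_c$ on $S$ with the following properties, where $A=\bk[t_1,\dots,t_m]$ and $K$ is the fraction field of $A$.
\begin{enumerate}
\item[(a)] $R$ is a finitely generated, torsion-free $A$-module of rank $e$.
\item[(b)] $R\otimes_A\overline K\cong\overline K^{\,e}$ as $\overline K$-algebras.
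\end{enumerate}
\end{lemma}

\begin{proof}
Pick a smooth point on each component of $Y$. General linear forms $t_1,\dots,t_m$ are a system of parameters for $R$, and they restrict to coordinates on the tangent space of $Y$ at each chosen point.

The first property makes $R$ finite over $A$, and comparing Hilbert polynomials shows that its rank is $e$. Each associated prime $P$ of $R$ has $\dim R/P=m$, so $P\cap A=0$. Hence $R$ is torsion-free. The second property says that $Y\to\Spec A$ is unramified at the chosen points, and hence at the generic points of $Y$. Thus $R\otimes_AK$ is a product of separable field extensions of $K$, which gives (b).
\end{proof}

Fix such coordinates, and let $\pi\colon Y\to\bA^m=\Spec A$ be the projection. For a point $p\in\bk^m$, let $\fm_p=(t-p)$ be its maximal ideal in $A$, and let $I(p)\subseteq\bk[y]$ be the image of $I$ under the substitution $t=p$. Thus $R/\fm_pR=\bk[y]/I(p)$ is the coordinate ring of the fiber over $p$. We say that $R$ is \textbf{free at $p$} if $R_{\fm_p}$ is a free $A_{\fm_p}$-module.

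The $K$-vector space $V=R\otimes_AK$ has dimension $e$, and it contains $R$ because $R$ is torsion-free. Choose a nonzero alternating $K$-multilinear form $\Delta\colon V^e\to K$. We evaluate $\Delta$ on tuples $b=(b_1,\dots,b_e)\in\bk[y]^e$ by taking their images in $R$. Since $\bk[y]$ spans $R$ as an $A$-module, the values $\Delta(b)$ generate the $A$-module
\[
J=\operatorname{im}\Bigl(\Delta\colon{\textstyle\bigwedge^e_A}R\to K\Bigr),
\]
which is nonzero and finitely generated. By clearing denominators and dividing by a greatest common divisor, we rescale $\Delta$ so that
\begin{center}
\emph{the $\Delta(b)$ lie in $A$ and have no common irreducible factor.}
\end{center}
The next lemma shows that the values of these polynomials at $p$ detect whether $R$ is free at $p$, and that they determine the fiber when it is.

\begin{lemma}\label{lem:cramer}
The module $R$ is free at $p$ if and only if $\Delta(b)(p)\neq0$ for some $b\in\bk[y]^e$. For any such $b$,
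\[
I(p)=\{f\in\bk[y] : \Delta(b_1,\dots,b_{i-1},f,b_{i+1},\dots,b_e)(p)=0\text{ for }1\leq i\leq e\}.
\]
\end{lemma}

\begin{proof}
If $R$ is free at $p$, then $\bigwedge^eR_{\fm_p}\cong A_{\fm_p}$, so $J_{\fm_p}$ is generated by a single nonzero $g\in A$. An irreducible factor of $g$ vanishing at $p$ would divide every element of $J$, contrary to our scaling. So $J_{\fm_p}$ is the unit ideal, and some $\Delta(b)$ is nonzero at $p$.

Conversely, suppose that $\Delta(b)(p)\neq0$. Then $b$ is a $K$-basis of $V$, and for $f\in\bk[y]$, Cramer's rule gives
\[
f=\sum_{i=1}^e\frac{\Delta(b_1,\dots,b_{i-1},f,b_{i+1},\dots,b_e)}{\Delta(b)}\,b_i\qquad\text{in }V.
\]
The coefficients lie in $A_{\fm_p}$, and the elements $f$ span $R_{\fm_p}\subseteq V$ over $A_{\fm_p}$. Hence $b$ is an $A_{\fm_p}$-basis of $R_{\fm_p}$. Reducing modulo $\fm_p$, we see that $b$ is a $\bk$-basis of $\bk[y]/I(p)$, in which the coordinates of $f$ are the values at $p$ of the coefficients above. This gives the formula for $I(p)$.
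\end{proof}

\begin{lemma}\label{lem:count}
The polynomials $\Delta(b)$, for $b\in\bk[y]^e$, generate a field of transcendence degree at most $ce+1$ over $\bk$.
\end{lemma}

\begin{proof}
The isomorphism in Lemma~\ref{lem:projection}(b) sends $f\in\bk[y]$ to $(f(z_1),\dots,f(z_e))$ for certain points $z_1,\dots,z_e\in\overline K^{\,c}$. An alternating $e$-form on $\overline K^{\,e}$ is a multiple of the determinant. So there is a single $\lambda\in\overline K$ such that
\[
\Delta(b)=\lambda\cdot\det\bigl(b_i(z_j)\bigr)\qquad\text{for all }b\in\bk[y]^e.
\]
Every $\Delta(b)$ therefore lies in the field generated over $\bk$ by $\lambda$ and the $ce$ coordinates of the points $z_j$.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{thm:cone}
Let $I$ and $Y$ be as in \S\ref{sec:setup}. If $Y$ is smooth outside a closed subset $\Sigma\subset Y$ of codimension at least $ce+2$, then $I$ is generated by $c$ forms.
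\end{theorem}

\begin{proof}
Consider the set
\[
F=\{p\in\bk^m : \Delta(b)(p)=\Delta(b)(0)\text{ for all }b\in\bk[y]^e\}.
\]
Finitely many of these equations suffice to define $F$. So $F$ is the fiber through $0$ of a morphism $\bA^m\to\bA^r$ whose components are among the $\Delta(b)$. By Lemma~\ref{lem:count}, the closure of the image has dimension at most $ce+1$, so $F$ has codimension at most $ce+1$ by (F1). Since $\pi(\Sigma)$ has codimension at least $ce+2$, we can choose a point $p\in F\setminus\pi(\Sigma)$.

By (F2), $R$ is free at $p$. Each $\Delta(b)$ takes the same value at $0$ as at $p$, so Lemma~\ref{lem:cramer} shows that
\[
R\text{ is free at }0\qquad\text{and}\qquad I(0)=I(p).
\]

It remains to count generators. For $q\in\{0,p\}$, freeness at $q$ gives $\Tor_1^A(R,A/\fm_q)=0$. Tensoring $0\to I\to S\to R\to0$ with $A/\fm_q$ therefore identifies $I/\fm_qI$ with $I(q)$ as a $\bk[y]$-module. Reducing modulo $(y)$, we obtain isomorphisms of vector spaces
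\[
\frac{I}{(t,y)I}\;\cong\;\frac{I(0)}{(y)I(0)}\;=\;\frac{I(p)}{(y)I(p)}\;\cong\;\frac{I}{(t-p,\,y)I}.
\]
The point $(p,0)$ lies on $Y$, because $I(p)=I(0)\subseteq(y)$. It is a smooth point, because $p\notin\pi(\Sigma)$. So $I$ is generated by $c$ elements locally at $(p,0)$, and the space on the right has dimension at most $c$. The same then holds on the left, and the graded Nakayama lemma shows that $c$ forms generate $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the homogeneous ideal of $X$. Extending scalars to $\overline\bk$ preserves $c$, $e$, the codimension of the singular locus, and the minimal number of generators of $I$. It also preserves equidimensionality: by flatness, associated primes contract to associated primes \cite[Theorem~23.2]{Mat}, and by integrality, contraction preserves dimension. So we may assume that $\bk$ is algebraically closed.

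Let $Y$ be the affine cone over $X$, and let $\Sigma\subset Y$ be the cone over the singular locus of $X$, with the vertex included. Then $Y\setminus\Sigma$ is smooth, and $\Sigma$ has codimension at least $ce+2$ in $Y$. (When $X$ is smooth, $\Sigma$ is the vertex, whose codimension is $\dim X+1$.) By Theorem~\ref{thm:cone}, $I$ is generated by $c$ forms. As $I$ has codimension $c$, these form a regular sequence.
\end{proof}

\begin{remark}\label{rmk:lci}
The same proof shows that an equidimensional $X$, reduced or not, is a complete intersection provided that it is a local complete intersection outside a closed set of codimension at least $ce^2+2$. In particular, Theorem~\ref{thm:main} holds with this bound if ``singular'' is read as ``not regular'' over an imperfect field.

Indeed, this hypothesis is preserved by field extension. At points of $Y\setminus\Sigma$, the proof of Theorem~\ref{thm:cone} needs only that $Y$ is Cohen--Macaulay and is cut out by $c$ equations. The one other use of smoothness is Lemma~\ref{lem:projection}(b), which enters only through Lemma~\ref{lem:count}. To replace that count, take a $K$-basis of $V$ beginning with $1$, and let $M_i$ be the matrix of multiplication by $y_i$. The coordinate vector of $f\in\bk[y]$ is the first column of $f(M_1,\dots,M_c)$. Hence every $\Delta(b)$ lies in the field generated over $\bk$ by the $ce^2$ entries of the $M_i$ and the value of $\Delta$ on the basis. This field has transcendence degree at most $ce^2+1$.
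\end{remark}

\begin{thebibliography}{CCMPV}

\bibitem[Bar]{Bar}
W.~Barth, \emph{Submanifolds of low codimension in projective space}, Proceedings of the International Congress of Mathematicians (Vancouver, 1974), Vol.~1, 1975, 409--413.

\bibitem[BEL]{BEL}
A.~Bertram, L.~Ein, and R.~Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. \textbf{4} (1991), 587--602.

\bibitem[CCMPV]{CCMPV}
G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva, and M.~Varbaro, \emph{Regularity of prime ideals}, Math. Z. \textbf{291} (2019), 421--435.

\bibitem[Coa]{Coa}
I.~Coand\u{a}, \emph{A simple proof of Tyurin's Babylonian tower theorem}, arXiv:1011.0870.

\bibitem[CT]{CT}
I.~Coand\u{a} and G.~Trautmann, \emph{The splitting criterion of Kempf and the Babylonian tower theorem}, Comm. Algebra \textbf{34} (2006), 2485--2488.

\bibitem[ES]{ES}
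T.~Ekedahl and R.~Skjelnes, \emph{Recovering the good component of the Hilbert scheme}, Ann. of Math. (2) \textbf{179} (2014), 805--841.

\bibitem[ESS1]{ESS}
D.~Erman, S.~V Sam, and A.~Snowden, \emph{Strength and Hartshorne's Conjecture in high degree}, arXiv:1804.09730.

\bibitem[ESS2]{ESS2}
D.~Erman, S.~V Sam, and A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[Fed]{Fed}
T.~Fedorov, \emph{On projective varieties of degree less than their dimension}, arXiv:2612.15357.

\bibitem[Hai]{Hai}
M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem[Har]{Har}
R.~Hartshorne, \emph{Varieties of small codimension in projective space}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1017--1032.

\bibitem[Hun]{Hun}
C.~Huneke, \emph{Criteria for complete intersections}, J. London Math. Soc. (2) \textbf{32} (1985), 19--30.

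\bibitem[Mat]{Mat}
H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge Studies in Advanced Mathematics~8, Cambridge University Press, 1986.

\bibitem[Par]{Par}
J.~Park, \emph{Some remarks on smooth projective varieties of small degree and codimension}, arXiv:2405.11933.

\bibitem[Ran]{Ran}
Z.~Ran, \emph{On projective varieties of codimension $2$}, Invent. Math. \textbf{73} (1983), 333--336.

\end{thebibliography}

\end{document}
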